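\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[centering,totalwidth=390pt,totalheight=600pt]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Properties}[Theorem]{Properties}

\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\sC}{s\mathcal C}
\newcommand{\cC}{c\,\mathcal C}
\newcommand{\Fr}{\mathbf{Fr}}
\newcommand{\CoFr}{\mathbf{CoFr}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\const}{\mathrm{const}}
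\newcommand{\two}{\mathbf 2}

\title[Algebraic frames]{Algebraic frames and the rigidification of accessible weak model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{Keywords.} Weak model categories, accessible model categories, algebraically fibrant objects, simplicial resolutions.}
\footnotetext{\emph{2020 Mathematics Subject Classification.} Primary: 55U35; Secondary: 18N40, 18C35.}
\renewcommand{\thefootnote}{\arabic{footnote}}

\begin{abstract}
We show that every accessible weak model category is Quillen equivalent to an accessible simplicial Quillen model category in which all objects are fibrant, and to another in which all objects are cofibrant. Bourke and Henry obtained semi-model categories in this generality, and a Quillen model category in the combinatorial case. The new models consist of simplicial or cosimplicial resolutions equipped with algebraic structure, and after saturation each is reached by a single Quillen equivalence. The two conclusions cannot be combined: no Quillen model category with the homotopy category of bipointed spaces has both a fibrant initial object and a cofibrant terminal object.
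\end{abstract}

\maketitle

\section{Introduction}

One can make every object of a model category fibrant by turning fibrancy into structure. For a combinatorial model category $\C$, the objects equipped with chosen fillers against the generating trivial cofibrations form a Quillen equivalent model category. This is due to Nikolaus \cite{Nik} when trivial cofibrations are monic, and to Bourke \cite{Bou} in general. On the other side, Ching and Riehl \cite{CR} made every object of a combinatorial simplicial model category cofibrant by passing to the coalgebras for an enriched cofibrant replacement comonad.

Bourke and Henry \cite{BH} extended both constructions to accessible weak model categories. They deduced that an accessible weak model category is Quillen equivalent to a left \emph{semi}-model category with all objects fibrant, and to a right \emph{semi}-model category with all objects cofibrant. For a \emph{combinatorial} weak model category they went further, and reached a Quillen model category with all objects fibrant by a zigzag of three Quillen equivalences.

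Their last step does not carry over to the accessible case. It equips a path object with fillers chosen one lifting problem at a time, whereas the fillers for a general accessible factorisation system are subject to naturality conditions. The dual step can fail even for a combinatorial model category, as an example going back to Campbell shows \cite[Section~5]{BH}. Nor can the accessible case be reduced to the combinatorial one. Chain complexes of abelian groups form an accessible model category with the chain homotopy equivalences as weak equivalences, and its homotopy category is not well generated \cite[Appendix~E]{Nee}, so it has no combinatorial model \cite{Ros}.

In this paper we remove the combinatoriality hypothesis, restore the symmetry between fibrant and cofibrant objects, and show that the two cannot in general be had together. Our results are as follows.
\begin{itemize}
\item Every accessible weak model category is Quillen equivalent to an accessible simplicial Quillen model category with all objects fibrant, and to one with all objects cofibrant. Both are combinatorial if the original category is (Theorem~\ref{thm:main}).
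\item For a left or right semi-model category, and more generally under a saturation condition that can always be arranged, one Quillen equivalence suffices (Theorems~\ref{thm:frames} and~\ref{thm:coframes}).
\item There is a combinatorial model category, that of bipointed simplicial sets, which is not Quillen equivalent to any model category with all objects both fibrant and cofibrant. One cannot even make the initial object fibrant and the terminal object cofibrant (Theorem~\ref{thm:no}).
\end{itemize}
The third result places no accessibility condition on the replacement. We do not know whether accessibility can be dropped from the first.

Even for Quillen model categories, the first result extends the replacement theorems of Dugger \cite{Dug1,Dug2} and of Rezk, Schwede and Shipley \cite{RSS}, which produce simplicial models for certain cofibrantly generated model categories. For a combinatorial weak model category, some zigzag to a simplicial model with all objects cofibrant can already be assembled from \cite{BH}, \cite{Dug2} and \cite[Corollary~3.4]{CR}.

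The idea of the construction is to include the path objects in the algebraic structure. Like \cite{Dug1,RSS} we work with homotopically constant simplicial objects, but we do not form a Bousfield localisation. Instead we equip a simplicial object with witnesses of its fibrancy and of its homotopical constancy. The key point, Proposition~\ref{prop:simplicial}, is that the factorisations of Garner, K\k{e}dziorek and Riehl \cite{GKR} for the injective structure on simplicial objects are simplicially enriched, although $\C$ itself has no enrichment. The witnesses therefore pass to cotensors, and these supply path objects, as tensors supply cylinders in the proof of the Ching--Riehl theorem given in \cite[Section~5]{BH}.

\section{Preliminaries on weak model categories}\label{sect:weak}

We use the terminology of \cite[Section~2]{BH}. The results recalled here are from \cite{Hen1,Hen2}.

\subsection{Weak model categories}

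A \emph{pre-model category} is a bicomplete category with weak factorisation systems (cofibration, trivial fibration) and (trivial cofibration, fibration), in which trivial cofibrations are cofibrations. A \emph{core} (co)fibration is one whose domain and codomain are (co)fibrant. A fibration is \emph{acyclic} if it has the right lifting property against core cofibrations, and dually for cofibrations. Trivial fibrations are acyclic, and acyclic fibrations are stable under pullbacks, retracts and limits of transfinite towers.

A pre-model category is a \emph{weak model category} if it satisfies the following axiom and its dual. For a cofibration $A\to B$ with $A$ cofibrant and $B$ fibrant, the codiagonal factors through a cofibration $B\amalg_AB\to I$ whose restriction to the first copy of $B$ is acyclic.

\begin{Properties}\label{prop:weak}
Let $\C$ be a weak model category.
\begin{enumerate}[(i)]
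\item\label{w:we} The full subcategory of objects that are fibrant or cofibrant has a localisation $\Ho(\C)$, and the maps which it inverts are the \emph{weak equivalences}. In particular these satisfy 2-out-of-6 and are closed under retracts \cite[Section~2.2]{Hen1}.
\item\label{w:acyclic} A core fibration or core cofibration is acyclic exactly when it is a weak equivalence \cite[Section~2.2]{Hen1}.
\item\label{w:trivial} An acyclic cofibration with fibrant codomain is trivial, and dually \cite[Section~2]{Hen2}.
\end{enumerate}
\end{Properties}

We use \ref{w:we} and \ref{w:acyclic} without comment.

\subsection{Quillen equivalences}

An adjunction $F\dashv U$ between pre-model categories is a \emph{Quillen adjunction} if $U$ preserves fibrations and trivial fibrations. It follows that $U$ preserves acyclic fibrations. Between weak model categories, it is a \emph{Quillen equivalence} if it induces an equivalence of homotopy categories. By \cite[Proposition~2.4.5]{Hen1}, this holds if and only if, for $c$ cofibrant and $X$ fibrant, a map $Fc\to X$ is a weak equivalence precisely when its transpose $c\to UX$ is.

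\subsection{Accessibility and saturation}\label{sect:saturation}

A weak factorisation system on a locally presentable category is \emph{accessible} if it admits an accessible functorial factorisation. A pre-model category is \emph{accessible}, respectively \emph{combinatorial}, if it is locally presentable and both of its systems are accessible, respectively generated by a set of maps.

A pre-model category is \emph{core right saturated} if its acyclic core fibrations are trivial, and \emph{core left saturated} in the dual case. Left and right semi-model categories, in the sense of \cite{BH}, satisfy both conditions, as do Quillen model categories.

By \cite[Section~4]{Hen2}, an accessible weak model category $\C$ has a core right saturation $R^c\C$ and a core left saturation $L^c\C$. These are accessible weak model structures on the same category, with the same core cofibrations and core fibrations as $\C$. They are core right and core left saturated respectively, and are combinatorial if $\C$ is. The identity functors
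\[ R^c\C\longrightarrow\C\longrightarrow L^c\C \]
are left Quillen equivalences.

\section{Preliminaries on accessible weak factorisation systems}\label{sect:accessible}

Let $(\mathcal L,\mathcal R)$ be an accessible weak factorisation system on $\B$, with accessible factorisation $f=Rf\circ Lf$. A \emph{cleavage} of $f$ is a map $s$ satisfying $s\circ f=Lf$ and $Rf\circ s=1$. Maps equipped with a cleavage, and squares respecting the cleavages, form a category whose forgetful functor to $\B^\two$ creates colimits \cite[Section~2.2]{GKR}.

\begin{Properties}\label{prop:acc}
We need the following facts. Each remains true when left and right, limits and colimits, and algebras and coalgebras are interchanged, the categories involved still being locally presentable.
\begin{enumerate}[(i)]
\item\label{a:lift} If $V\colon\A\to\B$ is a left adjoint between locally presentable categories, then $V^{-1}\mathcal L$ is the left class of an accessible weak factorisation system on $\A$ \cite[Theorem~2.6]{GKR}. It is generated by a set if $(\mathcal L,\mathcal R)$ is \cite[Remark~3.8]{MR}. For right adjoints, the last assertion follows from the small object argument.
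\item\label{a:construction} In the situation of \ref{a:lift}, let $\D$ be the category of maps $f$ of $\A$ equipped with a cleavage of $Vf$. The forgetful functor $\D\to\A^\two$ has a right adjoint, whose counit at $f$ can be taken to have the form $(1,R'f)\colon L'f\to f$. Then $f=R'f\circ L'f$ is an accessible functorial factorisation for the lifted system \cite[Section~2.3]{GKR}.
\item\label{a:algebras} The algebras for an accessible pointed endofunctor of a locally presentable category form a locally presentable category. The forgetful functor is accessible and creates limits. See \cite[Appendix~A]{CR} and \cite[Section~2.2]{GKR}.
\item\label{a:aft} A functor between locally presentable categories is a right adjoint if and only if it is accessible and preserves limits \cite[Theorem~1.66]{AR}.
\end{enumerate}
\end{Properties}

\section{Simplicial objects and frames}\label{sect:simplicial}

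In this section and the next, $\C$ is an accessible weak model category.

\subsection{The injective structure}

The category $\sC$ of simplicial objects in $\C$ is simplicially enriched, tensored and cotensored \cite[Section~II.1]{Qui}. The tensor $K\otimes X$ has in degree $n$ the coproduct $K_n\cdot X_n$, and an $n$-simplex of the hom from $X$ to $Y$ is a map $\Delta^n\otimes X\to Y$. We write
\[ X(K)=(X^K)_0 . \]
The functor $X(-)$ sends colimits of simplicial sets to limits, and we have $X(\Delta^n)=X_n$ and $(X^K)_n=X(K\times\Delta^n)$.

Apply Properties~\ref{prop:acc}\ref{a:lift} to the forgetful functor $\sC\to\C^{\mathbb N}$. This makes $\sC$ an accessible pre-model category, combinatorial if $\C$ is, whose cofibrations and trivial cofibrations are the levelwise ones. We always use this \emph{injective} structure. The functor $\const\colon\C\to\sC$ is left Quillen, with right adjoint $X\mapsto X_0$.

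\begin{Prop}\label{prop:simplicial}
Both weak factorisation systems on $\sC$ admit accessible functorial factorisations that are simplicially enriched.
\end{Prop}

\begin{proof}
Fix one of the two systems. The category $\D$ of Properties~\ref{prop:acc}\ref{a:construction} consists of maps $f$ of $\sC$ with a cleavage of each $f_n$. No compatibility between different degrees is required. For a simplicial set $K$, give $(K\otimes f)_n=K_n\cdot f_n$ the cleavage that makes it the coproduct of $K_n$ copies of the cloven map $f_n$. This is functorial in $K$ and $f$. The unit and associativity isomorphisms of $\otimes$ respect these cleavages, since in each degree they are canonical isomorphisms of coproducts.

The action of $\sSet$ on $(\sC)^\two$ thus lifts to $\D$, and the lifted action preserves colimits in $K$. It makes $\D$ a tensored simplicial category, with $n$-simplices the morphisms $\Delta^n\otimes f\to g$. The forgetful functor $N\colon\D\to(\sC)^\two$ is simplicial and preserves tensors. If $G$ is its right adjoint, then the natural bijections
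\[ \D(\Delta^n\otimes f,Gh)\cong(\sC)^\two(\Delta^n\otimes Nf,h) \]
make $N\dashv G$ a simplicial adjunction. Hence $NG$ and its counit are simplicial, and by Properties~\ref{prop:acc}\ref{a:construction} these constitute the required factorisation.
\end{proof}

For maps $i\colon K\to L$ in $\sSet$ and $p\colon X\to Y$ in $\sC$, write
\[ \langle i,p\rangle\colon X^L\longrightarrow X^K\times_{Y^K}Y^L \]
for the induced map.

\begin{Lemma}\label{lem:leibniz}
Let $i$ be a monomorphism. If $p$ is a fibration, a trivial fibration or an acyclic fibration of $\sC$, then so is $\langle i,p\rangle$, and the map
\[ \langle i,p\rangle_0\colon X(L)\longrightarrow X(K)\times_{Y(K)}Y(L) \]
has the same property in $\C$. In particular each $p_n$ has that property.
\end{Lemma}

\begin{proof}
The pushout product of $i$ with $f\colon A\to B$ is, in degree $n$, the coproduct of the identity of $K_n\cdot B_n$ with copies of $f_n$. It is therefore a trivial cofibration, a cofibration or a core cofibration whenever $f$ is. This gives the first claim by adjunction. The second follows because $(-)_0$ is right Quillen, and for the last we take $i$ to be $\emptyset\to\Delta^n$.
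\end{proof}

Thus if $X$ is fibrant, all the objects $X^K$ and $X(K)$ are fibrant, and a monomorphism $K\to L$ induces a core fibration $X(L)\to X(K)$.

\begin{Lemma}\label{lem:levelwise}
A core fibration $p\colon X\to Y$ of $\sC$ which is a levelwise weak equivalence is acyclic.
\end{Lemma}

\begin{proof}
Suppose first that $X$ is cofibrant, and write $p=qj$ with $j$ a cofibration and $q$ a trivial fibration. By Lemma~\ref{lem:leibniz}, each $q_n$ is a trivial fibration between fibrant objects. So $j_n$ is a core cofibration, a weak equivalence, and has fibrant codomain. By Properties~\ref{prop:weak}\ref{w:trivial} it is a trivial cofibration. Hence $j$ is a trivial cofibration, and $p$ is a retract of $q$. In this case, then, $p$ is a trivial fibration.

In general, consider a lifting problem of a core cofibration $A\to B$ against $p$. After factoring $B\to Y$ as a cofibration followed by a trivial fibration, we may assume that $B$ is fibrant. The pullback $X\times_YB\to B$ is then a core fibration and is levelwise acyclic. Factor $A\to X\times_YB$ as a cofibration $A\to D$ followed by a trivial fibration. The composite $D\to B$ is a core fibration and a levelwise weak equivalence, and $D$ is cofibrant. By the first case it is a trivial fibration, so it has a section under $A$. Composing this section with $D\to X$ solves the lifting problem.
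\end{proof}

\subsection{Frames}

\begin{Definition}
A \emph{frame} is a fibrant object $X$ of $\sC$ all of whose simplicial operators $X_n\to X_m$ are weak equivalences.
\end{Definition}

This is the injective counterpart of a simplicial resolution. The next lemma rephrases the definition in terms of simplicial functors of $X$. We write $\pi_X\colon X^{\Delta^1}\to X$ for evaluation at the vertex $0$.

\begin{Lemma}\label{lem:frames}
For a fibrant object $X$ of $\sC$, the following are equivalent.
\begin{enumerate}[(a)]
\item $X$ is a frame.
\item $X(L)\to X(K)$ is an acyclic fibration for every anodyne map $K\to L$.
\item $\pi_X$ is a levelwise weak equivalence.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assume (a). We use a standard induction on horns; compare \cite[Section~3]{JT}. Call a monomorphism $K\to L$ \emph{good} if $X(L)\to X(K)$ is acyclic. Good maps are closed under pushouts, transfinite composites and retracts. They satisfy 2-out-of-3 among monomorphisms and include all face maps.

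For a non-empty proper set $S$ of facets of $\Delta^n$, let $\Lambda_S$ be their union. We show that $\Lambda_S\to\Delta^n$ is good, by induction on $n$ and then on $|S|$. If $|S|=1$ it is a face map. Otherwise write $S=S'\amalg\{\sigma\}$. The intersection $\Lambda_{S'}\cap\sigma$ is the union of a non-empty proper set of facets of $\sigma\cong\Delta^{n-1}$. So $\Lambda_{S'}\to\Lambda_S$ is a pushout of a good map, and $\Lambda_S\to\Delta^n$ is good by 2-out-of-3. In particular horn inclusions are good, which gives (b).

Condition (b) implies (c), since $(\pi_X)_n$ is induced by the anodyne map $\Delta^n\times\{0\}\to\Delta^n\times\Delta^1$.

Finally, this anodyne map has $\{0\}\to\Delta^n$ as a retract, by means of the order-preserving maps $k\mapsto(k,\min(k,1))$ and $(k,t)\mapsto kt$. So (c) implies that the map $X_n\to X_0$ induced by the vertex $0$ is a weak equivalence, and hence so is the degeneracy $X_0\to X_n$. All simplicial operators commute with these degeneracies, so (a) follows by 2-out-of-3.
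\end{proof}

\section{Model structures on algebraic frames}\label{sect:frames}

Fix factorisations as in Proposition~\ref{prop:simplicial}. They provide, for each $X\in\sC$:
\begin{itemize}
\item a trivial cofibration $r_X\colon X\to TX$ with $TX$ fibrant;
\item a trivial fibration $a_X\colon A_X\to X^{\Delta^1}$ with $A_X$ cofibrant;
\item a factorisation $\pi_Xa_X=b_Xk_X$, in which $k_X\colon A_X\to B_X$ is a core cofibration and $b_X\colon B_X\to X$ is a trivial fibration.
\end{itemize}
The functors $T$, $A$ and $B$ are accessible and simplicial, and $r$, $a$, $k$ and $b$ are simplicial natural transformations.

\begin{Definition}\label{def:algebraic}
An \emph{algebraic frame} is an object $X\in\sC$ together with diagonal fillers $\xi_X$ and $\zeta_X$ as below.
\[
\begin{tikzcd}
X \ar[r,equal] \ar[d,"r_X"'] & X \ar[d] \\
TX \ar[r] \ar[ur,dashed,"\xi_X" description] & 1
\end{tikzcd}
\hspace{2cm}
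\begin{tikzcd}
A_X \ar[r,"a_X"] \ar[d,"k_X"'] & X^{\Delta^1} \ar[d,"\pi_X"] \\
B_X \ar[r,"b_X"'] \ar[ur,dashed,"\zeta_X" description] & X
\end{tikzcd}
\]
A \emph{homomorphism} is a map $f\colon X\to Y$ with $f\xi_X=\xi_Y\circ Tf$ and $f^{\Delta^1}\zeta_X=\zeta_YB_f$. We denote the resulting category by $\Fr(\C)$.
\end{Definition}

\begin{Remark}
The role of $A_X$ is to make $\zeta_X$ a lift against a \emph{core} cofibration. The object $X^{\Delta^1}$ need not be cofibrant, even when $X$ is, and Lemma~\ref{lem:levelwise} provides lifts against core cofibrations only.
\end{Remark}

\begin{Prop}\label{prop:category}
The category $\Fr(\C)$ is locally presentable, and is simplicially enriched, tensored and cotensored. The forgetful functor $V\colon\Fr(\C)\to\sC$ has a left adjoint, and creates limits and cotensors.
\end{Prop}

\begin{proof}
Let $D_X$ be the pushout of $\Delta^1\otimes A_X\leftarrow A_X\to B_X$, where the first map is the inclusion at $0$. The maps $a_X$ and $b_X$ determine a map $D_X\to X$, and to give $\zeta_X$ is to extend this map along $D_X\to\Delta^1\otimes B_X$. Form the pushout
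\[
\begin{tikzcd}
X\amalg D_X \ar[r] \ar[d] & X \ar[d] \\
TX\amalg(\Delta^1\otimes B_X) \ar[r] & HX .
\end{tikzcd}
\]
Then $H$ is an accessible simplicial pointed endofunctor, and $\Fr(\C)$ is its category of algebras. By Properties~\ref{prop:acc}\ref{a:algebras} and~\ref{a:aft}, the category $\Fr(\C)$ is locally presentable, and $V$ creates limits and has a left adjoint.

As for any simplicial pointed endofunctor, the algebras form a simplicial category in which cotensors are created by $V$. Explicitly, $X^K$ has the structure map $H(X^K)\to(HX)^K\to X^K$. The endofunctor $(-)^K$ of $\Fr(\C)$ is accessible and preserves limits, so it has a left adjoint. Since cotensors commute with each other, this left adjoint is the tensor by $K$.
\end{proof}

\begin{Lemma}\label{lem:structure}
\leavevmode
\begin{enumerate}[(i)]
\item\label{s:frame} The underlying object of an algebraic frame is a frame.
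\item\label{s:lift} Let $q\colon Z\to Y$ be a fibration of $\sC$, where $Z$ is a frame and $Y$ is an algebraic frame. Then $Z$ has an algebraic frame structure for which $q$ is a homomorphism.
\end{enumerate}
\end{Lemma}

\begin{proof}
For \ref{s:frame}, an algebraic frame $X$ is a retract of $TX$, so it is fibrant. Hence so are $X^{\Delta^1}$, $A_X$ and $B_X$. By Lemma~\ref{lem:leibniz}, the maps $\zeta_Xk_X=a_X$ and $\pi_X\zeta_X=b_X$ are levelwise weak equivalences. So is $\pi_X$, by 2-out-of-6, and Lemma~\ref{lem:frames} applies.

For \ref{s:lift}, consider the squares
\[
\begin{tikzcd}[column sep=large]
Z \ar[r,equal] \ar[d,"r_Z"'] & Z \ar[d,"q"] \\
TZ \ar[r,"\xi_Y\circ Tq"'] & Y
\end{tikzcd}
\hspace{1.2cm}
\begin{tikzcd}[column sep=huge]
A_Z \ar[r,"a_Z"] \ar[d,"k_Z"'] & Z^{\Delta^1} \ar[d,"{\hat q=(\pi_Z,\,q^{\Delta^1})}"] \\
B_Z \ar[r,"{(b_Z,\,\zeta_YB_q)}"'] & Z\times_YY^{\Delta^1} .
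\end{tikzcd}
\]
The lower map on the right is well defined because $qb_Z=b_YB_q=\pi_Y\zeta_YB_q$. That square commutes because $b_Zk_Z=\pi_Za_Z$ and
\[ \zeta_YB_qk_Z=\zeta_Yk_YA_q=a_YA_q=q^{\Delta^1}a_Z . \]
The square on the left commutes because $\xi_Y\circ Tq\circ r_Z=\xi_Yr_Yq=q$. Fillers for the two squares are exactly maps $\xi_Z$ and $\zeta_Z$ which make $Z$ an algebraic frame and $q$ a homomorphism.

The left square has a filler since $r_Z$ is a trivial cofibration. For the right square, $\hat q$ is a fibration by Lemma~\ref{lem:leibniz}. The projection $Z\times_YY^{\Delta^1}\to Z$ is a pullback of $\pi_Y$, so by \ref{s:frame} and Lemma~\ref{lem:frames} it is a fibration which is levelwise acyclic. Its composite with $\hat q$ is $\pi_Z$, a levelwise weak equivalence because $Z$ is a frame. Thus $\hat q$ is a core fibration and a levelwise weak equivalence. By Lemma~\ref{lem:levelwise} it lifts against the core cofibration $k_Z$.
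\end{proof}

Let $U\colon\Fr(\C)\to\C$ be the functor $X\mapsto X_0$. It is a composite of right adjoints, and we write $F$ for its left adjoint.

\begin{Theorem}\label{thm:frames}
Let $\C$ be a core right saturated accessible weak model category. Then $\Fr(\C)$ carries an accessible Quillen model structure with the following properties.
\begin{enumerate}[(i)]
\item\label{f:classes} A homomorphism $f$ is a fibration if and only if $Vf$ is a fibration of $\sC$, and is a weak equivalence if and only if $f_0$ is a weak equivalence of $\C$.
\item\label{f:fibrant} Every object is fibrant.
\item\label{f:simplicial} The model structure is simplicial.
\item\label{f:equivalence} The adjunction $F:\C\rightleftarrows\Fr(\C):U$ is a Quillen equivalence.
\item\label{f:comb} The model structure is combinatorial if $\C$ is.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\mathcal F$ and $\mathcal W$ be the classes of fibrations and weak equivalences described in \ref{f:classes}. By Lemma~\ref{lem:structure}\ref{s:frame}, each $X\to1$ lies in $\mathcal F$ and each $X_0$ is fibrant. In particular $\mathcal W$ is well defined, satisfies 2-out-of-3 and is closed under retracts.

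We obtain two accessible weak factorisation systems from the right adjoint version of Properties~\ref{prop:acc}\ref{a:lift}. Lifting along $V$ gives a system $(\mathcal J,\mathcal F)$. For the second, equip $\sC\times\C$ with the product of the (trivial cofibration, fibration) system of $\sC$ and the (cofibration, trivial fibration) system of $\C$, and lift along the right adjoint $(V,U)$. The resulting right class consists of those $f\in\mathcal F$ for which $f_0$ is a trivial fibration. For $f\in\mathcal F$ the map $f_0$ is a core fibration, so by core right saturation it is trivial if and only if it is a weak equivalence. The second system therefore has the form $(\mathcal I,\mathcal F\cap\mathcal W)$, and $\mathcal J\subseteq\mathcal I$. Both systems are generated by sets if $\C$ is combinatorial.

We show that $\mathcal J\subseteq\mathcal W$ by Quillen's path object argument \cite[Section~II.4]{Qui}. Let $j\colon X\to Y$ lie in $\mathcal J$. Lifting against $X\to1$ gives a retraction $\rho\colon Y\to X$. By Proposition~\ref{prop:category} and Lemma~\ref{lem:leibniz}, the map $Y^{\Delta^1}\to Y\times Y$ is a homomorphism lying in $\mathcal F$. So there is a filler $h$ in the square
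\[
\begin{tikzcd}[column sep=large]
X \ar[r] \ar[d,"j"'] & Y^{\Delta^1} \ar[d] \\
Y \ar[r,"{(j\rho,\,1)}"'] \ar[ur,dashed,"h" description] & Y\times Y ,
\end{tikzcd}
\]
whose upper map is the constant homotopy at $j$. In degree $0$ we obtain $h_0\colon Y_0\to Y_1$, whose composites with the two face maps are $j_0\rho_0$ and $1$. The face maps are retractions of the same weak equivalence $Y_0\to Y_1$, so they agree in $\Ho(\C)$. Hence $\rho_0$ is inverse to $j_0$ in $\Ho(\C)$, and $j\in\mathcal W$.

Conversely, let $f\in\mathcal I\cap\mathcal W$, and write $f=pj$ with $j\in\mathcal J$ and $p\in\mathcal F$. Then $p\in\mathcal W$, so $f$ lifts against $p$ and is a retract of $j$. Thus $\mathcal J=\mathcal I\cap\mathcal W$, and we have a Quillen model structure satisfying \ref{f:classes}, \ref{f:fibrant} and \ref{f:comb}.

For \ref{f:simplicial}, let $i\colon K\to L$ be a monomorphism of simplicial sets and let $p\colon X\to Y$ lie in $\mathcal F$. The homomorphism $\langle i,p\rangle$ is computed in $\sC$, so it lies in $\mathcal F$ by Lemma~\ref{lem:leibniz}. We must show that
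\[ \langle i,p\rangle_0\colon X(L)\longrightarrow X(K)\times_{Y(K)}Y(L) \]
is a weak equivalence if $p\in\mathcal W$ or if $i$ is anodyne. If $p\in\mathcal W$, then $p$ is a levelwise weak equivalence, since $X$ and $Y$ are frames. It is acyclic by Lemma~\ref{lem:levelwise}, and so $\langle i,p\rangle_0$ is acyclic by Lemma~\ref{lem:leibniz}. If $i$ is anodyne, then by Lemma~\ref{lem:frames} both $X(L)\to X(K)$ and the projection $X(K)\times_{Y(K)}Y(L)\to X(K)$ are acyclic fibrations, and we conclude by 2-out-of-3.

It remains to prove \ref{f:equivalence}. The functor $U$ preserves fibrations and trivial fibrations by construction. Let $c\in\C$ be cofibrant. We show that the unit $\eta\colon c\to UFc$ is a weak equivalence, using a retract argument as in \cite[Section~4]{BH}. Factor the transpose of $\eta$ in $\sC$ as
\[ \const(c)\xrightarrow{\ w\ }Z\xrightarrow{\ q\ }VFc , \]
with $w$ a trivial cofibration and $q$ a fibration. Then $Z$ is fibrant. Each $w_n\colon c\to Z_n$ is a trivial cofibration between cofibrant objects, hence a weak equivalence, and so $Z$ is a frame by 2-out-of-3. By Lemma~\ref{lem:structure}\ref{s:lift}, we may make $Z$ an algebraic frame and $q$ a homomorphism.

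Let $\sigma\colon Fc\to Z$ be the homomorphism with $\sigma_0\eta=w_0$. Since $(q\sigma)_0\eta=q_0w_0=\eta$, we have $q\sigma=1$. This exhibits $\eta$ as a retract of the weak equivalence $w_0$, as required. Finally, the transpose of a map $f\colon Fc\to X$ is $f_0\eta$. It is a weak equivalence if and only if $f_0$ is, that is, if and only if $f$ is.
\end{proof}

\section{Model structures on algebraic coframes}\label{sect:coframes}

We now dualise. The category $\cC$ of cosimplicial objects is the opposite of $s(\C^{\mathrm{op}})$, and takes its simplicial enrichment from this identification. Thus $X^K$ has in degree $n$ the product of $K_n$ copies of $X^n$. We give $\cC$ the \emph{projective} structure, whose fibrations and trivial fibrations are the levelwise ones.

An \emph{algebraic coframe} is an object of $\cC$ with the structure dual to Definition~\ref{def:algebraic}. Explicitly, let $\iota\colon X\to\Delta^1\otimes X$ be the inclusion at $0$. Using simplicial factorisations, take a fibrant replacement $a\colon\Delta^1\otimes X\to A'_X$, and factor $a\iota$ as a trivial cofibration $b\colon X\to B'_X$ followed by a fibration $k\colon B'_X\to A'_X$. The structure consists of a section of the cofibrant replacement of $X$, together with a map $\zeta\colon\Delta^1\otimes X\to B'_X$ satisfying $\zeta\iota=b$ and $k\zeta=a$. Write $\CoFr(\C)$ for the resulting category.

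\begin{Theorem}\label{thm:coframes}
Let $\C$ be a core left saturated accessible weak model category. Then $\CoFr(\C)$ carries an accessible Quillen model structure with the following properties.
\begin{enumerate}[(i)]
\item A homomorphism $f$ is a cofibration if and only if it is a cofibration of $\cC$, and is a weak equivalence if and only if $f^0$ is a weak equivalence of $\C$.
\item Every object is cofibrant.
\item The model structure is simplicial.
\item The functor $\CoFr(\C)\to\C$ sending $X$ to $X^0$ is a left Quillen equivalence.
\item The model structure is combinatorial if $\C$ is.
\end{enumerate}
\end{Theorem}

\begin{proof}
The notion of weak model category is self-dual, but local presentability is not, so we check the places where the latter was used. There are three, and each is covered by the dual half of Properties~\ref{prop:acc}.

First, the projective structure is obtained by lifting along the right adjoint $\cC\to\C^{\mathbb N}$. Its factorisations come from the left adjoint to the forgetful functor on maps with a levelwise right cleavage. Such cleavages pass to products, so the cotensors of $\cC$ lift, and the factorisations are simplicial by the dual of the proof of Proposition~\ref{prop:simplicial}.

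Secondly, $\CoFr(\C)$ is the category of coalgebras for a simplicial copointed endofunctor of $\cC$. This endofunctor is accessible, since it is built from the factorisations, tensors and cotensors by finite limits. So $\CoFr(\C)$ is locally presentable, and its forgetful functor creates colimits and tensors and has a right adjoint. Tensoring with $K$ preserves colimits, so it has a right adjoint, which is the cotensor.

Thirdly, the two weak factorisation systems on $\CoFr(\C)$ are lifted along the left adjoints to $\cC$ and to $\cC\times\C$. They are accessible, and are generated by sets if $\C$ is combinatorial.

All the other arguments of Sections~\ref{sect:simplicial} and~\ref{sect:frames} dualise formally.
\end{proof}

\section{Rigidification and its limits}\label{sect:rigid}

\subsection{Rigidification}

\begin{Theorem}\label{thm:main}
Every accessible weak model category $\C$ is connected by a zigzag of at most two Quillen equivalences to an accessible simplicial Quillen model category in which every object is fibrant, and likewise to one in which every object is cofibrant. If $\C$ is combinatorial, then both model categories are combinatorial. If $\C$ is a left or right semi-model category, then one Quillen equivalence suffices in each case.
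\end{Theorem}

\begin{proof}
By Section~\ref{sect:saturation} and Theorems~\ref{thm:frames} and~\ref{thm:coframes}, there are left Quillen equivalences
\[ \C\longleftarrow R^c\C\longrightarrow\Fr(R^c\C)
\qquad\text{and}\qquad
\C\longrightarrow L^c\C\longleftarrow\CoFr(L^c\C) \]
whose right-hand terms have the stated properties. A semi-model category is already core left and core right saturated, so the two theorems apply to it directly.
\end{proof}

\subsection{An obstruction to making all objects bifibrant}

The natural strengthening of Theorem~\ref{thm:main} would ask for a single model in which every object is both fibrant and cofibrant. By Properties~\ref{prop:weak}, a weak model category with this property is a Quillen model category, so only these need be considered. We show that the strengthening is false. The obstruction is visible in the homotopy category, regarded as an ordinary category.

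\begin{Prop}\label{prop:obstruction}
Let $\M$ be a Quillen model category whose initial object $0$ is fibrant and whose terminal object $1$ is cofibrant. Then $\Ho(\M)$ has an object $Z$ such that:
\begin{enumerate}[(i)]
\item\label{o:coeq} the map $0\to Z$ coequalises every parallel pair $X\rightrightarrows0$ in $\Ho(\M)$;
\item\label{o:eq} the map $Z\to1$ equalises every parallel pair $1\rightrightarrows Y$ in $\Ho(\M)$.
\end{enumerate}
If every object of $\M$ is fibrant, then moreover the diagonal $Z\to Z\times Z$ is invertible in $\Ho(\M)$.
\end{Prop}

\begin{proof}
We take $\Ho(\M)$ to be the localisation of the whole of $\M$. The objects $0$ and $1$ remain initial and terminal in it. Let $Z$ be the equaliser in $\M$ of the two coprojections $1\rightrightarrows1\amalg1$. As $Z$ is a subobject of $1$, any two parallel maps of $\M$ with codomain $Z$ are equal.

For \ref{o:coeq}, we may assume that $X$ is cofibrant. Since $0$ is fibrant, the given pair is represented by two maps of $\M$, and their composites with $0\to Z$ are equal in $\M$.

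For \ref{o:eq}, we may assume that $Y$ is fibrant. Since $1$ is cofibrant, the given pair is represented by two maps of $\M$. These are the composites of the two coprojections with a single map $1\amalg1\to Y$, so they agree on $Z$.

The diagonal of $Z$ is invertible in $\M$. The last claim follows because products of fibrant objects are products in $\Ho(\M)$.
\end{proof}

Let $\partial\Delta^1/\sSet$ be the category of bipointed simplicial sets, with the model structure induced from the Kan--Quillen one. It is combinatorial and simplicial.

\begin{Theorem}\label{thm:no}
Let $\M$ be a Quillen model category whose homotopy category is equivalent to $\Ho(\partial\Delta^1/\sSet)$. Then either the initial object of $\M$ is not fibrant or the terminal object of $\M$ is not cofibrant. In particular, no zigzag of Quillen equivalences connects $\partial\Delta^1/\sSet$ to a weak model category in which every object is both fibrant and cofibrant.
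\end{Theorem}

\begin{proof}
Conditions \ref{o:coeq} and \ref{o:eq} of Proposition~\ref{prop:obstruction} are invariant under equivalence of categories. It therefore suffices to show that no bipointed Kan complex $Z$ satisfies both in $\Ho(\partial\Delta^1/\sSet)$.

The initial object is $\partial\Delta^1$. The object $X=\partial\Delta^1\amalg\Delta^0$ has two maps to it, which send the extra point to one base point or the other. Maps $X\to Z$ in the homotopy category correspond to path components of $Z$. So \ref{o:coeq} implies that the base points of $Z$ lie in the same component, and are thus joined by an edge.

The interval $\Delta^1$, based at its endpoints, is a cofibrant replacement of the terminal object. The edge therefore gives a section of $Z\to1$ in the homotopy category. By \ref{o:eq}, any two maps $1\rightrightarrows Y$ in the homotopy category are then equal. But when $Y$ is a Kan complex, these maps correspond to homotopy classes of paths between its base points, and for a circle there are infinitely many.
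\end{proof}

Thus, for bipointed spaces, the first conclusion of Theorem~\ref{thm:main} cannot be improved even by asking that the terminal object be cofibrant, nor the second by asking that the initial object be fibrant. The same phenomenon occurs in many other coslice categories.

\begin{Example}
Suppose that $\M$ has all objects fibrant and a cofibrant terminal object, and that every object of $\Ho(\M)$ with invertible diagonal is terminal. Then the object $Z$ of Proposition~\ref{prop:obstruction} is terminal in $\Ho(\M)$, and condition \ref{o:eq} gives $1\amalg1\cong1$ there.

For a non-empty simplicial set $K$, every object of $\Ho(K/\sSet)$ with invertible diagonal is terminal, and $1\amalg1$ is the unreduced suspension of $K$. So if $K$ has non-zero reduced homology, then $K/\sSet$ has no model with all objects fibrant and the terminal object cofibrant.

The same conclusion holds for $X/\mathcal S$, where $\mathcal S$ is a stable model category and $X$ is a cofibrant object which is non-zero in $\Ho(\mathcal S)$. Here again an object with invertible diagonal is terminal, while $1\amalg1$ has underlying object $\Sigma X$. This covers spectra equipped with a map from the sphere, and chain complexes equipped with a chosen $0$-cycle.
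\end{Example}

\end{document}
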